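\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\FF}{\mathcal F}
\newcommand{\ent}{\mathcal S}
\newcommand{\HH}{\mathsf H}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}

\title{On the absence of first-order transitions in Ising systems\\ with long-range repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Ising spins on $\Z^d$ with an arbitrary finite-range interaction and a repulsion that decays with power $s$ of the distance. For $d<s\le d+1$, the magnetization of the nearest-neighbor model was known not to jump at zero field. We prove that it is continuous at every field and every temperature, zero included, and we find the optimal modulus of continuity for this class of models. For $d\ge2$ and $d-1\le s\le d$, with a neutralizing background, we prove that at positive temperatures the free energy is continuously differentiable in the density. This covers the $1/r$ interaction in two dimensions. In contrast, for $1\le s<d-1$ we exhibit a first-order transition in the ground state.
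\end{abstract}

\section{Introduction}\label{sec1}

Two phases can coexist in bulk only if an interface between them costs free energy. Short-range forces make this cost proportional to the area of the interface. A repulsion of the form $1/r^s$ works the other way, since it favors mixing regions of different density. When it decays slowly enough, the gain outgrows the area. Dipolar films ($s=3$) and electron layers ($s=1$) are the standard two-dimensional examples.

We examine this effect for spins $\sigma_i=\pm1$, $i\in\Z^d$, with the formal Hamiltonian
\begin{equation}\label{Ham}
H=\sum_X\Phi_X(\sigma)+\frac12\sum_{i,j}K(i-j)\sigma_i\sigma_j-h\sum_i\sigma_i .
\end{equation}
Here $K(x)=|x|^{-s}$ for $x\ne0$, $K(0)=0$, and $\Phi$ is any translation-invariant interaction of finite range. No sign or symmetry condition is placed on $\Phi$. The \emph{nearest-neighbor model} is the case $\Phi_{\{i,j\}}=-J\sigma_i\sigma_j$ for $|i-j|=1$.

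Spivak and Kivelson \cite{SK} argued that phases of different density cannot coexist when $d<s\le d+1$. Jamei, Kivelson and Spivak \cite{JKS} argued that first-order transitions are also forbidden in charged systems with $d-1\le s\le d$; see \cite{Sk} for a recent account. Both arguments presuppose well-behaved phases separated by a well-defined interface.

The closest rigorous work is that of Biskup, Chayes and Kivelson \cite{BCK}. Extending observations of van Enter \cite{vE}, they proved that the nearest-neighbor model has no spontaneous magnetization when $d<s\le d+1$. Their proof reverses all spins in a box and so relies on the symmetry present at $h=0$. They left open the case $h\ne0$ (their Problem~1) and the case $s\le d$ (their Problem~4). Biskup and Crawford \cite{BC} later treated $O(n)$ spins with $d<s\le d+2$, again at zero field. Generic long-range perturbations are known to destroy coexistence \cite{DvE,So}, but such results do not single out a given power law. For the opposite competition, in which the slowest decay is ferromagnetic, see \cite{EWZZ}.

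We prove the predictions of \cite{SK,JKS} for the models \eqref{Ham} throughout the window $d-1\le s\le d+1$ (with $d\ge2$ and positive temperature when $s\le d$). This settles Problem~1 of \cite{BCK}. It also settles their Problem~4 for $d-1\le s\le d$, which includes the case $d=2$, $s=1$ posed there but not the case $d=3$, $s=1$. In physical terms, an easy-axis dipolar film has no jump anywhere on its magnetization curve, and a classical charged monolayer at positive temperature has no jump in its chemical potential.

The main tool is a comparison with the screened repulsion $K(x)\e^{-t|x|}$. Once the mean-field energy is removed, screening changes the free energy by only $O(t)$. To show this we cut the lattice along random hyperplanes. Averaging over random cuts and controlling the error by positive definiteness is an idea from the theory of Coulomb systems, due to Conlon, Lieb and Yau \cite{CLY} and Graf and Schenker \cite{GS}. At $s=d-1$ we also use the interfacial charge profile proposed in \cite{JKS}. Our results leave room for other kinds of order, such as the stripes studied in \cite{GLL,GSe}.

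The results are stated in Sect.~\ref{sec2}. Sect.~\ref{sec3} collects estimates on the screened models, and Sect.~\ref{sec4} contains the proofs of the theorems. Sect.~\ref{sec5} lists what remains open.

\section{Statement of main results}\label{sec2}

Let $T=1/\beta\ge0$ be the temperature and let $\Lambda_L=[-L,L]^d\cap\Z^d$. We measure the short-range interaction by
\[
\|\Phi\|=\sum_{X\ni0}\frac{\operatorname{diam}X}{|X|}\,\|\Phi_X\|_\infty ,
\]
which equals $d|J|$ in the nearest-neighbor model. Put $\alpha=|s-d|$ and define $\omega(0)=0$ and, for $0<\epsilon\le1/4$,
\[
\omega(\epsilon)=\begin{cases}
\epsilon\log(1/\epsilon),&\alpha=0,\\
\epsilon^{(1-\alpha)/(1+\alpha)},&0<\alpha<1,\\
[\log(1/\epsilon)]^{-1/2},&\alpha=1.
\end{cases}
\]
For $s>d$, let $f(T,h)$ be the free energy per site of \eqref{Ham}. At $T=0$ this means the ground-state energy per site. Our main result is the following.

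\begin{theorem}\label{main}
Let $d\ge1$ and $d<s\le d+1$. For every $\Phi$ and every $T\ge0$, the function $h\mapsto f(T,h)$ is continuously differentiable on $\R$. The magnetization $m=-\partial f/\partial h$ obeys
\begin{equation}\label{modulus}
|m(T,h)-m(T,h')|\le C\,(1+\|\Phi\|)^{\alpha/(1+\alpha)}\,\omega(|h-h'|)
\end{equation}
whenever $|h-h'|\le1/4$, with $C$ depending only on $d$ and $s$.
\end{theorem}

If $\Phi$ is invariant under spin reversal, then $m(T,0)=0$, and we recover the main theorem of \cite{BCK}. For $d\ge2$ the condition $s\le d+1$ is necessary, by \cite[Theorem~2.3]{BCK}. The consequences for Gibbs measures now hold at all fields:

\begin{corollary}\label{cor}
Let $d<s\le d+1$. Then $m$ is jointly continuous on $[0,\infty)\times\R$. If $T>0$ and $h\in\R$, then
\[
\lim_{L\to\infty}\frac1{|\Lambda_L|}\sum_{i\in\Lambda_L}\sigma_i=m(T,h)
\]
almost surely in every Gibbs measure. In particular, all translation-invariant Gibbs measures have the same magnetization.
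\end{corollary}

The bound \eqref{modulus} cannot be improved in its dependence on either $h-h'$ or $\Phi$:

\begin{theorem}\label{sharp}
Let $d<s\le d+1$. There are constants $c,C\in(0,\infty)$ such that:
\begin{enumerate}
\item[(i)] There are interactions $\Phi^{(N)}$ with $\|\Phi^{(N)}\|\le C$ and fields $h_N<h_N'$ with $h_N'-h_N\to0$ for which $m(0,h_N')-m(0,h_N)\ge c\,\omega(h_N'-h_N)$.
\item[(ii)] In the nearest-neighbor model with $J$ large, there is $h_J\in(0,1/4]$ with $m(0,h_J)-m(0,0)\ge c\,J^{\alpha/(1+\alpha)}\omega(h_J)$.
\end{enumerate}
\end{theorem}

For $s\le d$ the repulsion is not summable, and we introduce a background of density $\rho\in(-1,1)$ as in \cite{BCK}. For a cube $\Lambda$, let
\[
H^\rho_\Lambda(\sigma)=\sum_{X\subset\Lambda}\Phi_X(\sigma)+\frac12\sum_{i,j\in\Lambda}K(i-j)(\sigma_i-\rho)(\sigma_j-\rho).
\]
Call $\sigma$ \emph{neutral} if $|\sum_{i\in\Lambda}(\sigma_i-\rho)|\le1$, and set
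\begin{equation}\label{gdef}
g(\rho)=-\lim_{L\to\infty}\frac T{|\Lambda_L|}\log\sum_{\sigma\text{ neutral}}\e^{-\beta H^\rho_{\Lambda_L}(\sigma)} .
\end{equation}
At $T=0$ we take the minimal energy per site instead. Lemma~\ref{limit} shows that the limit exists for $d\ge2$ and $1\le s\le d$. The function $g$ need not be convex, and a first-order transition would appear as a concave corner in its graph.

\begin{theorem}\label{charged}
Let $d\ge2$, $d-1\le s\le d$ and $T>0$. For every $\Phi$, the function $g$ is continuously differentiable on $(-1,1)$. For each compact interval $I\subset(-1,1)$ there is $C<\infty$ such that
\[
|g'(\rho)-g'(\rho')|\le C\,\omega(|\rho-\rho'|),\qquad\rho,\rho'\in I,\quad|\rho-\rho'|\le1/4 .
\]
\end{theorem}

At $T=0$, incompressible phases can produce convex corners. For concave corners, the threshold is $s=d-1$:

\begin{theorem}\label{threshold}
Let $d\ge2$, $1\le s\le d$ and $T=0$.
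\begin{enumerate}
\item[(i)] If $s>d-1$, then for every $\Phi$ and $\rho$ we have $g(\rho+\delta)+g(\rho-\delta)-2g(\rho)\ge-o(\delta)$ as $\delta\downarrow0$.
\item[(ii)] If $s<d-1$, there is $\Phi$ such that $g(\rho)\le g(0)-|\rho|$ for all small $|\rho|$.
\end{enumerate}
\end{theorem}

\section{Estimates on screened interactions}\label{sec3}

From now on $s\ge1$. Put
\[
K_t(x)=K(x)\e^{-t|x|},\qquad k_t=\sum_xK_t(x).
\]
We write $\hat w(p)=\sum_xw(x)\e^{\mathrm ip\cdot x}$ for $p\in[-\pi,\pi]^d$, and $\hat e_1,\dots,\hat e_d$ for the coordinate vectors.

For a stationary law $\nu$ of the spins, let $\Gamma_\nu(x)=\operatorname{Cov}_\nu(\sigma_0,\sigma_x)$. Let $\Sigma_\nu$ be the spectral measure of $\Gamma_\nu$; its mass is at most one. Let $e_\Phi(\nu)=\sum_{X\ni0}\nu(\Phi_X)/|X|$, and let $\ent(\nu)$ be the entropy per site. For $t>0$, and also for $t=0$ if $s>d$, define
\begin{gather}
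\FF_t(\nu)=e_\Phi(\nu)-T\ent(\nu)+\frac12\sum_xK_t(x)\Gamma_\nu(x),\notag\\
g_t(\rho)=\min\{\FF_t(\nu):\nu(\sigma_0)=\rho\},\qquad G_t(\rho)=g_t(\rho)+\tfrac12k_t\rho^2 .\label{gt}
\end{gather}

We use the following standard facts \cite{Ge,Si}. The function $G_t$ is convex. The model \eqref{Ham} with $K$ replaced by $K_t$ has free energy $\min_\rho[G_t(\rho)-h\rho]$. For $T>0$, its stationary Gibbs measures at field $h$ are exactly the minimizers in \eqref{gt} at those $\rho$ where $h$ is a subgradient of $G_t$. Finally, the Shannon entropy $\HH$ satisfies $\HH(\sigma_X)\ge|X|\ent(\nu)$ for every finite $X$, by the chain rule in lexicographic order.

In Lemma~\ref{pos}, Proposition~\ref{Lip} and the proofs of Theorems~\ref{main} and~\ref{sharp}, the constants $c,C$ depend only on $d$ and $s$. Elsewhere they may also depend on $\Phi$, $T$ and $I$, but never on $t$.

\begin{lemma}\label{pos}
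For $t\ge0$ and $u>0$, we have $K_t\ge-C$ and $K_t-K_{t+u}\ge-Cu$ as quadratic forms on finitely supported functions in $\ell^2(\Z^d)$. When the kernels are summable, the same bounds hold for their Fourier transforms.
\end{lemma}

\begin{proof}
Away from the origin each kernel equals $\psi(|x|)$, where
\[
\psi(r)=r^{-s}\e^{-tr}\qquad\text{or}\qquad\psi(r)=\int_t^{t+u}r^{1-s}\e^{-vr}\dd v .
\]
Since $s\ge1$, $\psi$ is completely monotone, and hence so is $\psi(\sqrt{\,\cdot\,})$. By Bernstein's theorem, $\psi(r)=\int\e^{-vr^2}\varpi(\mathrm dv)$ for a positive measure $\varpi$.

The part of this integral with $v\le1$ is a positive definite function of $x$, and its value at the origin is at most $\e\,\psi(1)$. For $|x|\ge1$, the part with $v>1$ is at most $\e^{1-|x|^2}\psi(1)$. The kernel thus differs from a positive definite one by at most $C\psi(1)$ in $\ell^1$. It remains to note that $\psi(1)\le1$, respectively $\psi(1)\le u$.
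\end{proof}

We will use the stationary isotropic Poisson process of hyperplanes in $\R^d$ \cite{SW}. We normalize it so that a segment of length $r$ meets $ur$ hyperplanes on average, and we call $u$ its \emph{rate}. The hyperplanes divide $\Z^d$ into cells. The sites $0$ and $x$ share a cell with probability $\e^{-u|x|}$, and a finite set $X$ is split with probability at most $Cu\operatorname{diam}X$.

Given $\nu$, let $\nu^u$ be the stationary law obtained by filling each cell with an independent sample from $\nu$. This construction gives our basic estimate.

\begin{proposition}\label{Lip}
The law $\nu^u$ has the same mean as $\nu$, and
\begin{equation}\label{paste}
\Gamma_{\nu^u}(x)=\e^{-u|x|}\Gamma_\nu(x),\quad\ent(\nu^u)\ge\ent(\nu),\quad e_\Phi(\nu^u)\le e_\Phi(\nu)+C\|\Phi\|u .
\end{equation}
Consequently, for all $T\ge0$ and $\rho\in[-1,1]$,
\begin{equation}\label{lip}
|g_t(\rho)-g_{t+u}(\rho)|\le C(1+\|\Phi\|)\,u .
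\end{equation}
\end{proposition}

\begin{proof}
The mean and covariance are immediate. The expectation of $\Phi_X$ changes only when $X$ is split, which gives the energy bound. Given the hyperplanes, the entropy in a cube $\Lambda$ is the sum of the entropies of the pieces of $\Lambda$, and so is at least $|\Lambda|\ent(\nu)$. Removing the conditioning can only increase it. This proves \eqref{paste}.

It follows that $\FF_t(\nu^u)\le\FF_{t+u}(\nu)+C\|\Phi\|u$. In the other direction, Lemma~\ref{pos} gives
\begin{equation}\label{mono}
\FF_t(\nu)-\FF_{t+u}(\nu)=\frac12\int(\hat K_t-\hat K_{t+u})\dd\Sigma_\nu\ge-Cu .
\end{equation}
Minimizing over $\nu$ in both inequalities yields \eqref{lip}.
\end{proof}

This is all that Theorem~\ref{main} requires. The rest of the section concerns $d\ge2$ and $1\le s\le d$.

\begin{lemma}\label{limit}
For $T\ge0$ the limit \eqref{gdef} exists, and $|g-g_t|\le Ct$.
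\end{lemma}

\begin{proof}
Let $\Lambda=\Lambda_L$. By Lemma~\ref{pos}, replacing $K$ by $K_t$ raises $H^\rho_\Lambda$ by at most $Ct|\Lambda|$. On neutral configurations, subtracting the background changes the screened energy by $-\frac12k_t\rho^2|\Lambda|+o(|\Lambda|)$. Insert a field $h$ that is a subgradient of $G_t$ at $\rho$, and drop the neutrality constraint. This shows that the lower limit of the free energy per site is at least $g_t(\rho)-Ct$.

For the upper limit, let $\nu$ attain $g_t(\rho)$ and sample $\sigma$ from $\nu^t$. By \eqref{paste} the covariance decays exponentially, and
\[
\E H^\rho_\Lambda-T\,\HH(\sigma_\Lambda)\le(g_t(\rho)+Ct+o(1))|\Lambda| .
\]
We can make $\sigma$ neutral by flipping $n$ spins, where $\E n^2=O(|\Lambda|)$. The loss of entropy is at most the entropy of the set of flipped sites, which is $o(|\Lambda|)$.

Let $\xi$ be the change in $\sigma$. Since $K(x)\le|x|^{-1}$, we have $\langle\xi,(K+C)\xi\rangle\le Cn^{2-1/d}$, and the right-hand side has mean $o(|\Lambda|)$. The Cauchy--Schwarz inequality for the nonnegative form $K+C$ shows that the mean energy changes by $o(|\Lambda|)$. By the finite-volume variational principle, the upper limit is at most $g_t(\rho)+Ct$. As $t$ is arbitrary, the lemma follows.
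\end{proof}

Now let $T>0$ and $0<t\le1$, and fix a compact interval $I\subset(-1,1)$. Let $\nu$ be a stationary Gibbs measure of the screened model at field $h$, with mean $\rho\in I$. Write $\zeta_x=\sigma_x-\rho$. The conditional mean of $\sigma_i$ given all other spins is $\tanh(\beta W_i)$, where
\begin{equation}\label{W}
W_i=\mu-V_i-U_i,\qquad\mu=h-k_t\rho,\qquad V_i=\sum_xK_t(x)\zeta_{i+x} .
\end{equation}
Here $U_i$ is the coefficient of $\sigma_i$ in $\sum_{X\ni i}\Phi_X$. It is a bounded local function of the other spins.

The next lemma bounds the compressibility from below, in the spirit of \cite{Gi}.

\begin{lemma}\label{compress}
We have $\nu(|W_0|)\le C$ and $|\mu|\le C$. The function $g_t$ is differentiable on $I$, and
\begin{equation}\label{C11}
|g_t'(\rho)-g_t'(\rho')|\le Ck_t|\rho-\rho'|,\qquad\rho,\rho'\in I .
\end{equation}
In particular, every minimizer in \eqref{gt} is a Gibbs measure with $\mu=g_t'(\rho)$.
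\end{lemma}

\begin{proof}
Lemma~\ref{pos} gives $\nu(\zeta_0V_0)\ge-C$, and so $\nu(\zeta_0W_0)\le C$. Since $w\tanh(\beta w)\ge|w|-T$,
\[
\nu(\zeta_0W_0)=\nu\big((\tanh(\beta W_0)-\rho)W_0\big)\ge(1-|\rho|)\,\nu(|W_0|)-T .
\]
This bounds $\nu(|W_0|)$, and also $\mu=\nu(W_0+U_0)$. It follows that
\begin{equation}\label{var}
\nu\big(1-\tanh^2(\beta W_0)\big)\ge c .
\end{equation}

Consider next the screened model in a cube $\Lambda$ with free boundary condition. Let $M=\sum_i\sigma_i$, let $\bar\sigma_i$ be the conditional mean of $\sigma_i$ given the other spins, and let $\phi_i=\sigma_i-\bar\sigma_i$. Then $\phi_i$ is orthogonal to every function that does not depend on $\sigma_i$. Hence $\langle\phi_iM\rangle=\langle1-\bar\sigma_i^2\rangle$.

For $j\ne i$, setting $\sigma_i=+1$ changes $\phi_j$ by at most $C[K_t(i-j)+\one_{\{|i-j|\le C\}}]$. The same bound therefore holds for $|\langle\phi_i\phi_j\rangle|$. Thus $\operatorname{Var}(\sum_i\phi_i)\le Ck_t|\Lambda|$, and Cauchy--Schwarz gives
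\begin{equation}\label{CR}
\frac{\mathrm d}{\mathrm dh}\frac{\langle M\rangle}{|\Lambda|}=\beta\,\frac{\operatorname{Var}M}{|\Lambda|}\ge\frac c{k_t}\Big(\frac1{|\Lambda|}\sum_{i\in\Lambda}\langle1-\bar\sigma_i^2\rangle\Big)^2 .
\end{equation}

Let $h<h'$ be subgradients of $G_t$ at points $\rho\le\rho'$ of $I$. At any field in $(h,h')$, the limit points of the translation-averaged finite-volume measures are stationary Gibbs measures with mean in $[\rho,\rho']$. By \eqref{var}, the lower limit of \eqref{CR} is then at least $c/k_t$. Integrating over the field and using Fatou's lemma, we get $\rho'-\rho\ge c(h'-h)/k_t$. So $G_t$ is differentiable on $I$, and \eqref{C11} follows.
\end{proof}

The borderline case $s=d-1$ needs two further estimates. Put $L=1/t$, assume that $L$ is large, and let $\langle x\rangle=1+|x|$. In this case the finite differences of $K_t$ of order $j\le2$ are bounded by $C\langle x\rangle^{1-d-j}\e^{-t|x|/2}$. Hence $k_t\le CL$ and
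\begin{equation}\label{Khat}
|\hat K_t(p)|\le C/(|p|+t).
\end{equation}
Indeed, for $|p|>t$ split $K_t$ smoothly at radius $1/|p|$. The inner part has $\ell^1$-norm at most $C/|p|$, and the discrete Laplacian of the outer part has $\ell^1$-norm at most $C|p|$.

With $\nabla$ and $\Delta$ the discrete gradient and Laplacian, define
\[
N_1(w)=\|\nabla w\|_1+t\|w\|_1,\qquad N_2(w)=\|\Delta w\|_1+t^2\|w\|_1 .
\]

\begin{lemma}\label{spectral}
Let $s=d-1$ and let $\nu$ attain $g_t(\rho)$. Then $\Sigma_\nu(|p|\le v)\le Cv^2$ for all $v\ge t$. Moreover, for summable $w$ and $j=1,2$,
\begin{equation}\label{Nbounds}
\Big\|\sum_xw(x)\zeta_x\Big\|_{L^2(\nu)}\le C\sqrt{\log L}\,N_1(w),\qquad\Big|\sum_xw(x)\Gamma_\nu(x)\Big|\le C\log L\;N_j(w).
\end{equation}
\end{lemma}

\begin{proof}
For $t\le v\le1$, \eqref{mono} and \eqref{lip} give
\[
\FF_v(\nu)\le g_t(\rho)+Cv\le g_{2v}(\rho)+Cv\le\FF_{2v}(\nu)+Cv .
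\]
Thus $D=K_v-K_{2v}$ satisfies $\int\hat D\dd\Sigma_\nu\le Cv$. By Lemma~\ref{pos}, $\hat D\ge-Cv$ everywhere. Also,
\[
\hat D(p)\ge\sum_xD(x)-|p|\sum_x|x|D(x)\ge c/v-C|p|/v^2 .
\]
So $\Sigma_\nu(|p|\le cv)\le Cv^2$, and rescaling $v$ proves the first claim.

A sum over dyadic shells now yields $\int(|p|+t)^{-2}\dd\Sigma_\nu\le C\log L$. Since $(|p|+t)^j|\hat w(p)|\le CN_j(w)$, the bounds \eqref{Nbounds} follow.
\end{proof}

\begin{lemma}\label{tail}
In the same setting, with $\rho\in I$, let $\vartheta(y)=\nu((|W_0|-y)_+)$. For each fixed $\theta>0$, we have $\vartheta(\theta\log L)=O((\log L)^{-1/2})$, uniformly in $\rho$ and $\nu$.
\end{lemma}

\begin{proof}
Let $B$ be a cube of side $R=\lceil\log^2L\rceil$ containing the origin, and let $\zeta_B$ be the average of $\zeta$ over $B$. By \eqref{Khat} and Lemmas~\ref{compress} and~\ref{spectral}, $\|W_0\|_2\le C\sqrt{\log L}$ and $\|\zeta_B\|_2\le C\sqrt{\log L}/R$. For $x\in B$, the same estimates give
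\[
\|W_x-W_0\|_2^2\le C+C\int\min\{|p|^{-2},R^2\}\dd\Sigma_\nu\le C\log R .
\]

Let $\psi(w)=\operatorname{sign}(w)(|w|-2y)_+$. For large $y$, conditioning on the spins other than $\sigma_0$ gives $\nu(\zeta_0\psi(W_0))\ge c\,\vartheta(2y)$. By stationarity,
\[
\nu(\zeta_0\psi(W_0))=\nu(\zeta_B\psi(W_0))+\frac1{|B|}\sum_{x\in B}\nu\big(\zeta_x[\psi(W_x)-\psi(W_0)]\big).
\]
The square bracket is bounded by $|W_x-W_0|$. It vanishes unless $|W_x|$ or $|W_0|$ exceeds $2y$, and each of these events has probability at most $\vartheta(y)/y$. Therefore
\[
\vartheta(2y)\le\frac C{\log L}+C\Big(\frac{\vartheta(y)\log R}y\Big)^{1/2}.
\]
Start from $\vartheta\le C$ and apply this with $y=\frac14\theta\log L$, then with $y=\frac12\theta\log L$. The result is $O((\log\log L/\log L)^{3/4})$, which is more than we need.
\end{proof}

\section{Proofs of main results}\label{sec4}

We begin with the summable case.

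\begin{proof}[Proof of Theorem~\ref{main}]
Write $A=1+\|\Phi\|$. Let $h'-h=\epsilon\in[0,1/4]$, and let $\rho\le\rho'$ be minimizers of $G_0(r)-hr$ and $G_0(r)-h'r$, respectively. Put $\bar\rho=(\rho+\rho')/2$ and $\delta=(\rho'-\rho)/2$. Comparing each minimizer with $\bar\rho$ gives
\[
G_0(\rho)+G_0(\rho')-2G_0(\bar\rho)\le\epsilon\delta .
\]
By \eqref{lip}, $G_0(r)=G_u(r)+\frac12(k_0-k_u)r^2+O(Au)$. Since $G_u$ is convex,
\begin{equation}\label{key}
(k_0-k_u)\,\delta^2\le CAu+\epsilon\delta,\qquad u>0 .
\end{equation}

For $u\le1$, the sum $k_0-k_u=\sum_xK(x)(1-\e^{-u|x|})$ is at least $cu^\alpha$ if $\alpha<1$, and at least $cu\log(1/u)$ if $\alpha=1$. When $\epsilon=0$, letting $u\downarrow0$ in \eqref{key} shows that $\delta=0$. So the minimizer is unique, $f$ is differentiable in $h$, and the minimizer equals $m(T,h)$.

Now let $\epsilon>0$. If $\alpha=1$, take $u=\epsilon$ and use $\delta\le1$ to get $\delta^2\le CA/\log(1/\epsilon)$. If $\alpha<1$, then \eqref{key} implies
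\[
\delta\le C\big(A^{1/2}u^{(1-\alpha)/2}+\epsilon u^{-\alpha}\big),
\]
and we take $u=(\epsilon^2/A)^{1/(1+\alpha)}$. In both cases we obtain \eqref{modulus}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The function $f$ is jointly continuous, and it is concave and differentiable in $h$. This implies joint continuity of $m$.

For the rest we argue as in \cite{BCK}. Under any Gibbs measure, the exponential Chebyshev inequality bounds the probability that the block average exceeds $m+\epsilon$ by
\[
\exp\big\{\beta|\Lambda_L|\,[f(T,h)-f(T,h+v)-v(m+\epsilon)+o(1)]\big\},\qquad v>0 .
\]
For small $v$ this is exponentially small in $|\Lambda_L|$. Deviations below $m-\epsilon$ are treated in the same way, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $\ell(R)=R^{1-\alpha}$ if $\alpha<1$, and $\ell(R)=\log R$ if $\alpha=1$.

(i) Put $n_i=(1+\sigma_i)/2$, $z=2(h+k_0)$ and $\theta=N^{-d}$. Call a cube of side $2N$ \emph{bad} if it contains two sites $i$ and $i+N\hat e_k$ with different spins. Let $\Phi^{(N)}$ assign energy $1/N$ to each bad cube. Then $\|\Phi^{(N)}\|\le2\sqrt d$.

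Let $b$ be the $\nu$-probability that a given cube is bad. Up to a constant, $\nu$ has energy $\mathcal E(\nu)-z\nu(n_0)$ per site, where
\[
\mathcal E(\nu)=b/N+2\sum_xK(x)\nu(n_0n_x).
\]
Define $R$ by $\ell(R)=c_0\theta^{-2}$, with $c_0$ small, and let $N$ be large. Let $Y=\{x\in N\Z^d:|x|\le R\}$ and $z_0=2\sum_{x\in Y}K(x)$. Note that $z_0\le CN^{-s}$. We claim that
\begin{equation}\label{support}
\mathcal E(\nu)\ge z_0\,\nu(n_0)\qquad\text{for all stationary }\nu .
\end{equation}

Call a site $i$ \emph{deficient} if $n_i=1$ and $2\sum_xK(x)n_{i+x}<z_0$. A cube $Q$ of side $N$ contains at most $C$ deficient sites, because any two of its sites have $K\ge cN^{-s}$. Let $x\in Y$, and join $Q$ to $Q+x$ by $|x|_1/N$ steps of length $N$. If $n_i\ne n_{i+x}$ for some $i\in Q$, then one of the corresponding cubes of side $2N$ is bad. Averaging over $i\in Q$, we find
\[
\nu(0\text{ is deficient},\ n_x=0)\le C\theta\,b\,|x|_1/N .
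\]
Hence
\begin{align*}
z_0\nu(n_0)-2\sum_xK(x)\nu(n_0n_x)&\le2\sum_{x\in Y}K(x)\,\nu(0\text{ is deficient},\ n_x=0)\\
&\le C\theta\,\frac bN\sum_{x\in Y}|x|K(x)\le C\theta^2\ell(R)\,\frac bN .
\end{align*}
This proves \eqref{support} once $c_0$ is small enough.

By \eqref{support} and continuity, $m=-1$ at $z=z_0$. A random translate of the pattern $n=\one_{N\Z^d}$ has $\mathcal E\le\theta(z_0+C_1\theta R^{-\alpha})$. At $z=z_0+2C_1\theta R^{-\alpha}$ the ground-state energy is therefore at most $-C_1\theta^2R^{-\alpha}$. By \eqref{support} this forces $\nu(n_0)\ge\theta/2$ in a ground state. So $m$ rises by at least $\theta$ over a field interval of length $C_1\theta R^{-\alpha}$. By the choice of $R$, we have $\omega(C_1\theta R^{-\alpha})\le C\theta$.

(ii) Let $b=\sum_k\nu(\sigma_0\ne\sigma_{\hat e_k})$ and $q=\nu(\sigma_0=-1)$. Then $\nu(\sigma_0\ne\sigma_x)\le\min\{|x|_1b,2q\}$. The energy of $\nu$ relative to the plus state is thus at least
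\[
(2J-C\ell(R))\,b+(2h-CR^{-\alpha})\,q .
\]
Choose $R$ with $\ell(R)=cJ$, and let $h_J=CR^{-\alpha}$. Then $m(0,h_J)=1$ and $m(0,0)=0$, while $J^{\alpha/(1+\alpha)}\omega(h_J)\le C$.
\end{proof}

We turn to $s\le d$. For $s>d-1$, Lemmas~\ref{limit} and~\ref{compress} will suffice. For $s=d-1$ they only just fail, and we need to gain a logarithm. Following \cite{JKS}, we juxtapose two states with different chemical potentials and transfer charge between them, with a density inversely proportional to the distance from the interface.

\begin{proposition}\label{border}
Let $d\ge2$, $s=d-1$ and $T>0$, and let $L=1/t$ be large. If $\rho_1,\rho_2\in I$ and $|\rho_1-\rho_2|\le L^{-0.9}$, then
\[
|g_t'(\rho_1)-g_t'(\rho_2)|\le C(\log L)^{-1/2}.
\]
\end{proposition}

\begin{proof}
Let $\nu_j$ attain $g_t(\rho_j)$ and let $\mu_j=g_t'(\rho_j)$. Put $\bar\rho=(\rho_1+\rho_2)/2$, $\delta=(\rho_1-\rho_2)/2$, and
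\[
u=L^{-0.8},\qquad r=L^{0.7},\qquad\lambda=(\log L)^{-1/2}.
\]

\emph{Step 1: The trial state.} Assign independent fair signs to the cells of the hyperplane process of rate $u$, and let $\chi_i$ be the sign at $i$. Then $\E\chi_0\chi_x=\gamma(x):=\e^{-u|x|}$. Define
\[
\kappa(y)=|y|^{-d-1}\one_{\{|y|\ge r\}},\qquad a_i=\lambda\sum_y\kappa(y)(1-\chi_i\chi_{i+y}),\qquad\bar a=\E a_0 .
\]
We have
\begin{equation}\label{abounds}
0\le a_i\le C/r,\qquad\E|\nabla a|\le Cu/r,\qquad\bar a\ge c\lambda u\log L .
\end{equation}
The last bound comes from the range $r\le|y|\le1/u$. It says that $u\le C\lambda\bar a$.

Let $\sigma^1,\sigma^2$ be samples from $\nu_1,\nu_2$, independent of each other and of $\chi$. Put $\varepsilon_1=+1$, $\varepsilon_2=-1$ and $b^j_i=a_i/(1-\varepsilon_j\rho_j)$. Reset each $\sigma^j_i$ to the value $\varepsilon_j$ independently with probability $b^j_i$, and call the result $\tau^j$. Then $\E[\tau^j_i\,|\,\chi]=\rho_j+\varepsilon_ja_i$.

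Finally, let $(\eta_i,\eta_i')$ equal $(\tau^1_i,\tau^2_i)$ where $\chi_i=+1$, and $(\tau^2_i,\tau^1_i)$ elsewhere. The symmetry $\chi\to-\chi$ shows that $\eta$ and $\eta'$ have the same stationary law $\tilde\nu$, whose mean is $\bar\rho$.

For a function $F$ of the spins, abbreviate
\[
\mathcal D_j(F)=\E[b^j_0]\;\nu_j\big((\varepsilon_j-\sigma_0)F\big).
\]
Let $U_0,V_0,W_0$ be as in \eqref{W}, for the measure $\nu_j$ in question. We will prove that
\begin{align}
2e_\Phi(\tilde\nu)&\le\sum_j\big[e_\Phi(\nu_j)+\mathcal D_j(U_0)\big]+C\lambda\bar a,\label{A}\\
\sum_xK_t(x)\Gamma_{\tilde\nu}(x)&\le\sum_j\Big[\frac12\sum_xK_t(x)\Gamma_{\nu_j}(x)+\mathcal D_j(V_0)\Big]+C\lambda\bar a,\label{B}\\
-2T\ent(\tilde\nu)&\le\sum_j\big[-T\ent(\nu_j)+\mathcal D_j(W_0)\big]+C\lambda\bar a.\label{Cc}
\end{align}
Since $U_0+V_0+W_0=\mu_j$ and $\mathcal D_j(1)=\varepsilon_j\bar a$, these add up to
\[
2g_t(\bar\rho)\le g_t(\rho_1)+g_t(\rho_2)+(\mu_1-\mu_2)\bar a+C\lambda\bar a .
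\]
By \eqref{C11}, $g_t(\rho_1)+g_t(\rho_2)-2g_t(\bar\rho)\le CL\delta^2\le Cu$. Hence $\mu_2-\mu_1\le C\lambda$, and exchanging the labels proves the proposition.

\emph{Step 2: Short-range energy.} If $\chi$ is constant on $X$, then $\Phi_X(\eta)+\Phi_X(\eta')=\Phi_X(\tau^1)+\Phi_X(\tau^2)$. The other sets $X$ contribute $O(u)$. Single resets contribute $\mathcal D_j(U_0)$, and two or more resets within one set $X$ contribute $O(r^{-2})$. This gives \eqref{A}.

\emph{Step 3: Long-range energy.} Let $M_i=\E[\eta_i\,|\,\chi]-\bar\rho=\chi_i(\delta+a_i)$. For $x\ne0$,
\begin{equation}\label{cov}
\Gamma_{\tilde\nu}(x)=\E M_0M_x+\frac12\sum_j\Gamma_{\nu_j}(x)\,\E\big[(1-b^j_0)(1-b^j_x);\,\chi_0=\chi_x\big].
\end{equation}

The field $M$ is obtained from $\chi$ by the Fourier multiplier $\delta+\lambda q(p)$, where
\[
0\le q(p)=\sum_y\kappa(y)(1-\cos p\cdot y)\le C|p| .
\]
If $\Sigma_\chi$ is the spectral measure of $\chi$, then $\bar a=\lambda\int q\dd\Sigma_\chi$. By \eqref{Khat},
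\[
\sum_xK_t(x)\,\E M_0M_x\le C\int\frac{\delta^2+\lambda^2q(p)^2}{|p|+t}\dd\Sigma_\chi\le CL\delta^2+C\lambda\bar a .
\]

Dropping the index $j$, the last expectation in \eqref{cov} equals
\begin{equation}\label{four}
(1-2\E b_0)-\tfrac12(1-\gamma(x))+\E[b_0+b_x;\,\chi_0\ne\chi_x]+\E[b_0b_x;\,\chi_0=\chi_x].
\end{equation}
We multiply each of these four terms by $\frac12K_t(x)\Gamma_{\nu_j}(x)$ and sum over $x$. The first yields the square bracket in \eqref{B}, because $\nu_j((\varepsilon_j-\sigma_0)V_0)=-\sum_xK_t(x)\Gamma_{\nu_j}(x)$. The second yields at most $Cu$, by Lemma~\ref{pos}.

For the third term, the symmetry $x\to-x$ lets us consider only
\[
\E[a_0;\,\chi_0\ne\chi_x]=\frac\lambda2\sum_y\kappa(y)w_y(x),\qquad w_y(x)=1-\gamma(y)-\gamma(x)+\gamma(x-y).
\]
We have $|w_y(x)|\le2u|x|$, $|\nabla w_y|\le Cu$ and $|\Delta w_y(x)|\le Cu(\langle x\rangle^{-1}+\langle x-y\rangle^{-1})$. Therefore
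\[
N_2(K_tw_y)\le Cu+Cu\sum_x\e^{-t|x|/2}\langle x\rangle^{1-d}\big(\langle x\rangle^{-1}+\langle x-y\rangle^{-1}\big)\le Cu\log L
\]
uniformly in $y$, as one sees by separating the $x$ closer to $0$ from those closer to $y$. By \eqref{Nbounds}, the third term yields $O(ur^{-1}\log^2L)=O(u)$.

Let $w(x)$ denote the fourth term of \eqref{four}. By \eqref{abounds}, $|w|\le Cr^{-2}$ and $|\nabla w|\le Cur^{-2}$. Hence $N_1(K_tw)\le Cr^{-2}(\log L+Lu)\le CL^{-1.2}$. By \eqref{Nbounds}, this term also yields $O(u)$. We have proved \eqref{B}.

\emph{Step 4: Entropy.} Given $\chi$, the pair $(\eta,\eta')$ is a bijective image of the independent pair $(\tau^1,\tau^2)$. So for every cube $\Lambda$,
\[
2\HH(\eta_\Lambda)\ge\HH(\tau^1_\Lambda\,|\,\chi)+\HH(\tau^2_\Lambda\,|\,\chi).
\]
We estimate the first term and drop the index $1$. The second is treated in the same way with the signs reversed.

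Fix $\chi$, and replace $\sigma_i$ by $\tau_i$ one site of $\Lambda$ at a time. At site $i$, let $Y$ denote the current values at the other sites of $\Lambda$. The entropy increases by $\HH(\tau_i|Y)-\HH(\sigma_i|Y)$. Let $\pi_\pm$ be the conditional probabilities of $\sigma_i=\pm1$ given $Y$. Those of $\tau_i$ are $\pi_-'=(1-b_i)\pi_-$ and $\pi_+'=1-\pi_-'$.

We use the concavity of the binary entropy, followed by the inequality $\log z\ge1+y-\e^y/z$, valid for every real $y$. The increase at given $Y$ is then at least
\[
b_i\pi_-\log(\pi_-'/\pi_+')\ge b_i\big[\pi_-(1+y)-(\pi_++2b_i)\e^y\big].
\]
Here $y$ may depend on $Y$ and on the reset decisions at later sites, since these decisions are independent of $(Y,\sigma_i)$. In particular, $y$ may be any function of $(\tau_k)_{k\in\Lambda\setminus\{i\}}$ and $\chi$. The mean increase is thus at least
\begin{equation}\label{incr}
\E\big[b_i(\varphi_i(y)-2b_i\e^y)\big],\qquad\varphi_i(y)=\one_{\{\sigma_i=-1\}}(1+y)-\one_{\{\sigma_i=+1\}}\e^y .
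\end{equation}

Put $y_0=0.1\log L$. The ideal choice is $y^*=\min\{-2\beta W_i(\sigma),y_0\}$. Given all other spins of $\sigma$, the odds of $\sigma_i=-1$ against $\sigma_i=+1$ are $\e^{-2\beta W_i}\ge\e^{y^*}$. By this and Lemma~\ref{tail},
\begin{equation}\label{ideal}
\nu(\varphi_i(y^*))\ge\nu(\one_{\{\sigma_i=-1\}}y^*)\ge-\beta\,\nu\big((1-\sigma_0)W_0\big)-C\lambda .
\end{equation}
As $y^*$ is not a function of $\tau$, we use instead
\[
y=\min\{-2\beta\tilde W_i,y_0\},\qquad\tilde W_i=W_i(\tau)+\sum_xK_t(x)a_{i+x}.
\]
In this formula $\tau$ should be set to $+1$ outside $\Lambda$. For fixed $t$, doing so changes the sum of \eqref{incr} over $\Lambda$ by $o(|\Lambda|)$, and we ignore it.

Write $\tau_x-\sigma_x-a_x=-b_x\zeta_x+\xi_x$. Given $\sigma$ and $\chi$, the $\xi_x$ are independent and centered, with variance at most $C/r$. Then
\[
\tilde W_0-W_0(\sigma)=\sum_xK_t(x)b_x\zeta_x-\sum_xK_t(x)\xi_x+U_0(\sigma)-U_0(\tau).
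\]
To the first sum we apply \eqref{Nbounds} conditionally on $\chi$, noting that $\E N_1(K_tb)\le C(\log L+Lu)/r$ by \eqref{abounds}. For the second we use $\sum_xK_t(x)^2\le C\log L$. This gives
\[
\E|\tilde W_0-W_0(\sigma)|\le C\Big(\sqrt{\log L}\;\frac{\log L+Lu}r+\sqrt{\frac{\log L}r}+\frac1r\Big)\le L^{-0.3}.
\]

On $(-\infty,y_0]$ the function $\varphi_i$ is Lipschitz with constant $\e^{y_0}=L^{0.1}$. Hence \eqref{incr} is at least
\[
\E[b_0]\,\nu(\varphi_i(y^*))-CL^{0.1}r^{-1}(L^{-0.3}+r^{-1}),
\]
and the last term is $O(u)$. Now insert \eqref{ideal}, sum over $i\in\Lambda$, divide by $|\Lambda|$ and let $\Lambda\uparrow\Z^d$. This proves \eqref{Cc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{charged}]
We apply the preceding estimates on a slightly larger interval than $I$. Let $t'<t$, and suppose that both $g_t'$ and $g_{t'}'$ oscillate by at most $\Omega$ on $[\rho,\rho+\epsilon]$. Comparing each with the difference quotient of $g$ and using Lemma~\ref{limit}, we get
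\begin{equation}\label{chain}
|g_t'(\rho)-g_{t'}'(\rho)|\le2\Omega+Ct/\epsilon .
\end{equation}

Let $s>d-1$. Then $k_t$ is of order $t^{-\alpha}$, or of order $\log(1/t)$ if $\alpha=0$. Take $t'=t/2$ and $\epsilon=\sqrt{t/k_t}$. By \eqref{C11}, the right-hand side of \eqref{chain} is at most $C\sqrt{tk_t}$, which is summable along $t,t/2,t/4,\dots$ So $g$ is continuously differentiable and $|g'-g_t'|\le C\sqrt{tk_t}$. Consequently
\[
|g'(\rho)-g'(\rho')|\le C\big(k_t|\rho-\rho'|+\sqrt{tk_t}\big),
\]
and we choose $t=|\rho-\rho'|^{2/(1+\alpha)}$.

Let $s=d-1$. Take $t'=t^{1.05}$ and $\epsilon=t^{0.95}$, so that $\epsilon\le(t')^{0.9}$. By Proposition~\ref{border}, the right-hand side of \eqref{chain} is at most $C[\log(1/t)]^{-1/2}$. This is summable along the iterates of $t\mapsto t^{1.05}$. Again $g$ is continuously differentiable, and $|g'-g_t'|\le C[\log(1/t)]^{-1/2}$. One more application of Proposition~\ref{border}, with $t^{0.9}=|\rho-\rho'|$, completes the proof.
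\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}]
(i) By Lemma~\ref{limit} and the convexity of $G_t$, the second difference is at least $-k_t\delta^2-Ct$. Take $t=\epsilon\delta$ and note that $k_t=o(1/t)$. Then let $\delta\downarrow0$, followed by $\epsilon\downarrow0$.

(ii) Here $\alpha>1$. Repeated summation by parts shows that $\hat K=\lim_{t\downarrow0}\hat K_t$ exists and is smooth and even away from $p=0$. Moreover $\hat K(p)\ge c|p|^{-\alpha}-C$. Indeed, by Lemma~\ref{pos},
\[
\hat K(p)\ge\hat K_v(p)-Cv\ge k_v-|p|\sum_x|x|K_v(x)-Cv,
\]
and we may take $v$ to be a large multiple of $|p|$.

Let $q_+=(\pi,\dots,\pi)$ and $q_-=(\pi,0,\dots,0)$ be the wave vectors of the checkerboard and of the stripes $(-1)^{x_1}$. Define a finitely supported even kernel $P$ by
\[
\hat P(p)=b_0+b_1\cos p_2+b_2\prod_\pm\sum_k\big(1-\cos(p-q_\pm)_k\big).
\]
Choose $b_0,b_1$ so that $\hat K+\hat P$ vanishes at $q_\pm$. Its gradient then vanishes there too, by evenness. For $b_2$ large we therefore have
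\begin{equation}\label{KP}
\hat K(p)+\hat P(p)\ge c\,|p|^{-\alpha}|1+\e^{\mathrm ip_1}|^2 .
\end{equation}

Set $\chi_i=+1$ if, on $i+\Lambda_2$, the configuration differs from one of the two checkerboards in at most one site. Set $\chi_i=-1$ otherwise. Let $\Phi$ be the interaction with Hamiltonian
\[
\frac12\sum_{i,j}P(i-j)\sigma_i\sigma_j-\lambda\sum_i\chi_i(\sigma_i+\sigma_{i+\hat e_1})+J\sum_{i,k}\one_{\{\chi_i\ne\chi_{i+\hat e_k}\}} .
\]
In the remainder of the proof, $C$ does not depend on $\lambda$ or $J$.

Let $\nu$ have mean zero and exponentially decaying covariance, and put $b=\sum_k\nu(\chi_0\ne\chi_{\hat e_k})$. With $\alpha'=\min\{\alpha,3/2\}$, we have $|p|^\alpha\le C\sum_{x\ne0}|x|^{-d-\alpha'}(1-\cos p\cdot x)$. Since $\nu(\chi_0\ne\chi_x)\le|x|_1b$ and $\alpha'>1$, the spectral measure of $\chi$ obeys $\int|p|^\alpha\dd\Sigma_\chi\le Cb$. By Cauchy--Schwarz and \eqref{KP},
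\[
\lambda\,\big|\nu\big(\chi_0(\sigma_0+\sigma_{\hat e_1})\big)\big|\le\frac12\int(\hat K+\hat P)\dd\Sigma_\nu+C\lambda^2b .
\]
Also $\int\hat K\dd\Sigma_\nu\le\sum_xK(x)\Gamma_\nu(x)$, by Fatou's lemma. So for $J=C\lambda^2$ we have $e_\Phi(\nu)+\frac12\sum_xK(x)\Gamma_\nu(x)\ge0$. Apply this with $\nu$ replaced by $\nu^t$, where $\nu$ attains $g_t(0)$. By \eqref{paste} we get $g_t(0)\ge-O(t)$, and hence $g(0)\ge0$.

For $\rho>0$, take a random checkerboard and reset each spin to $+1$ independently with probability $\rho$. For $\rho<0$, take random stripes and reset each spin to $-1$ with probability $|\rho|$. The resulting law has mean $\rho$, and $\chi_0=\operatorname{sign}\rho$ with probability $1-O(\rho^2)$. Its spectral measure consists of an atom at $q_\pm$ and a uniform part of mass $2|\rho|(1-|\rho|)$. Using it in \eqref{gt} and letting $t\downarrow0$, we obtain
\[
g(\rho)\le(P(0)-2\lambda)|\rho|+O(\rho^2).
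\]
It remains to take $\lambda$ large.
\end{proof}

\section{Open problems}\label{sec5}

We have shown that the lower end of the window $d-1\le s\le d+1$ is sharp only in the ground state, and only for a specially designed $\Phi$. A counterexample to differentiability at $s=d-2$, due to Huse, is reported in \cite{BCK}.

\begin{problem}
For each $s<d-1$, find a finite-range $\Phi$ for which $g$ has a corner at some $T>0$. Decide whether the nearest-neighbor model with $d=3$ and $s=1$ has a corner at $\rho=0$. Exclude concave corners at $T=0$ when $s=d-1$.
\end{problem}

Theorem~\ref{sharp} shows that $\omega$ is the best modulus valid uniformly in $T$ and in interactions of bounded norm. A particular model may do better.

\begin{problem}
Find the modulus of continuity of $m$ for the nearest-neighbor model at fixed $J$ and $T$. Decide whether the modulus in Theorem~\ref{charged} is optimal.
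\end{problem}

Finally, our arguments control only the observable to which the repulsion couples. They allow the coexistence of states with equal magnetization, such as stripes of different orientations. The existence of striped states at positive temperature, Problem~3 of \cite{BCK}, is not addressed here.

\begin{thebibliography}{99}
\bibitem{BCK} M.~Biskup, L.~Chayes and S.A.~Kivelson, On the absence of ferromagnetism in typical 2D ferromagnets, Commun. Math. Phys. 274 (2007), 217--231.
\bibitem{BC} M.~Biskup and N.~Crawford, Absence of magnetism in continuous-spin systems with long-range antialigning forces, arXiv:1011.1620.
\bibitem{CLY} J.G.~Conlon, E.H.~Lieb and H.-T.~Yau, The Coulomb gas at low temperature and low density, Commun. Math. Phys. 125 (1989), 153--180.
\bibitem{DvE} H.A.M.~Dani\"els and A.C.D.~van Enter, Differentiability properties of the pressure in lattice systems, Commun. Math. Phys. 71 (1980), 65--76.
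\bibitem{EWZZ} E.O.~Endo, H.~Wang, Lai Zhang and Lenan Zhang, Phase transition in a long-range Ising model with competing interactions, arXiv:2612.03294.
\bibitem{vE} A.C.D.~van Enter, A note on the stability of phase diagrams in lattice systems, Commun. Math. Phys. 79 (1981), 25--32.
\bibitem{Ge} H.-O.~Georgii, \emph{Gibbs Measures and Phase Transitions}, de Gruyter, 1988.
\bibitem{Gi} J.~Ginibre, Rigorous lower bound on the compressibility of a classical system, Phys. Lett. A 24 (1967), 223--224.
\bibitem{GLL} A.~Giuliani, J.L.~Lebowitz and E.H.~Lieb, Ising models with long-range antiferromagnetic and short-range ferromagnetic interactions, Phys. Rev. B 74 (2006), 064420.
\bibitem{GSe} A.~Giuliani and R.~Seiringer, Periodic striped ground states in Ising models with competing interactions, Commun. Math. Phys. 347 (2016), 983--1007.
\bibitem{GS} G.M.~Graf and D.~Schenker, On the molecular limit of Coulomb gases, Commun. Math. Phys. 174 (1995), 215--227.
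\bibitem{JKS} R.~Jamei, S.~Kivelson and B.~Spivak, Universal aspects of Coulomb-frustrated phase separation, Phys. Rev. Lett. 94 (2005), 056805.
\bibitem{SW} R.~Schneider and W.~Weil, \emph{Stochastic and Integral Geometry}, Springer, 2008.
\bibitem{Si} B.~Simon, \emph{The Statistical Mechanics of Lattice Gases}, Vol.~I, Princeton University Press, 1993.
\bibitem{Sk} B.~Skinner, Lecture notes: The two-dimensional electron Wigner crystal -- What's old and what's new?, arXiv:2607.13933.
\bibitem{So} A.D.~Sokal, More surprises in the general theory of lattice systems, Commun. Math. Phys. 86 (1982), 327--336.
\bibitem{SK} B.~Spivak and S.A.~Kivelson, Phases intermediate between a two-dimensional electron liquid and Wigner crystal, Phys. Rev. B 70 (2004), 155114.
\end{thebibliography}

\end{document}
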